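\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\RCD}{\mathsf{RCD}}

\title{Sharp space-time Wasserstein controls and\\
couplings of Brownian motions on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

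\begin{document}
\maketitle

\begin{abstract}
Kuwada's duality between Bakry-Ledoux type gradient estimates and space-time
Wasserstein controls is extended to arbitrary families of Markov kernels, with a
stronger control. In the curvature-dimension case this control is the law of
cosines of a model plane. On $\RCD(K,N)$ spaces, two Brownian motions with
arbitrary speeds are coupled so that their distance stays below an explicit
one-dimensional diffusion. The construction covers the analogues of the couplings
by parallel transport and by reflection. It yields the $L^p$-estimates which
Kuwada asked for on these spaces and, for $K=0$ and integer $N$, the best
possible control for every increasing convex cost.
\end{abstract}

\noindent\textbf{Key words:} gradient estimate, Wasserstein distance, RCD space,
coupling, needle decomposition

\tableofcontents

\section{Introduction}

For a diffusion semigroup $P_t=\e^{t\mathscr L}$, a lower Ricci curvature bound
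$K$ and an upper dimension bound $N$ are expressed by the estimate of Bakry and
Ledoux \cite{BL},
\begin{equation}\label{eq:BL0}
|\nabla P_tf|^2\le \e^{-2Kt}P_t(|\nabla f|^2)
-\frac{1-\e^{-2Kt}}{NK}(\mathscr LP_tf)^2 .
\end{equation}
Kuwada \cite{Ku} proved, under regularity assumptions on $P_t$, that estimates of
this type are dual to bounds for the Wasserstein distance between heat
distributions at two different times. One such bound, due to Erbar, Kuwada and
Sturm \cite{EKS}, reads
\begin{equation}\label{eq:EKS}
\fs_{K/N}^2\Big(\frac{W_2(P_s^*\mu,P_t^*\nu)}2\Big)
\le \e^{-K(s+t)}\fs_{K/N}^2\Big(\frac{W_2(\mu,\nu)}2\Big)
+\frac N2\,\frac{1-\e^{-K(s+t)}}{K(s+t)}(\sqrt t-\sqrt s)^2 .
\end{equation}
Here $\fs_\kappa(u)=\sin(\sqrt\kappa u)/\sqrt\kappa$ and $\fc_\kappa=\fs_\kappa'$
for $\kappa\in\R$, and all formulae are read as limits when the curvature
parameter vanishes. On Riemannian manifolds Kuwada also obtained, for $p\ge2$
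with conjugate exponent $p_*$,
\begin{equation}\label{eq:BLp}
|\nabla P_tf|^2\le \e^{-2Kt}P_t(|\nabla f|^{p_*})^{2/p_*}
-\frac{1-\e^{-2Kt}}{(N+p-2)K}(\mathscr LP_tf)^2
\end{equation}
and the dual $W_p$-control. The introduction of \cite{Ku} leaves two questions
open: what the optimal space-time control is, and whether the $L^p$-estimates
hold on metric measure spaces with the Riemannian curvature-dimension condition
$\RCD(K,N)$.

This article addresses both. We first prove the duality without regularity
assumptions and solve the variational problem behind it
(Theorem~\ref{th:dual}, Corollary~\ref{cor:cos}). The resulting control
improves \eqref{eq:EKS} strictly when $K\ne0$ and $s\ne t$. Our principal result,
Theorem~\ref{th:coupling}, says that on $\RCD(K,N)$ spaces much more than a bound
for moments is true: two Brownian motions can be coupled so that their distance
is dominated \emph{pathwise} by the diffusion that appears on the space form. This
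gives \eqref{eq:BLp} on all $\RCD(K,N)$ spaces. It also gives controls for all
increasing costs, which for $K=0$ and convex costs are equalities on $\R^N$.
Finally, it provides a coupling by reflection with the sharp dimensional drift.
Kuwada and Sturm \cite{KS} raised the problem of carrying their comparison theorem
for that coupling over to singular spaces, and treated Gromov-Hausdorff limits of
manifolds.

On a manifold such couplings are built from parallel transport and the second
variation formula. We replace both by $L^1$-optimal transport between two heat
kernels at a small time. This transport moves mass along disjoint geodesics,
called needles, and the curvature-dimension condition on the needles bounds its
cost. That gives the drift of the distance. The main observation is that the mass
can be rearranged on each needle without changing the mean displacement, and that
the two heat kernels are asymptotically Gaussian on most needles, unless the drift
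is $-\infty$. Correlating the two Gaussians then prescribes the variance of the
distance. A two-point maximum principle integrates this information in time.

Among related results, the case $K=0$ of \eqref{eq:EKS} was also found by Bakry,
Gentil and Ledoux \cite{BGL}. Dimensional contractions at equal times appear in
\cite{BGGK,Wa}. On $\RCD(K,\infty)$ spaces, Savar\'e \cite{Sa} proved the
dimension-free $W_p$-contraction and Sturm \cite{St} turned it into a pathwise
coupling; see \cite{BHS} for variable curvature bounds. The comparison for the
distance of one Brownian motion from a fixed point is due to Kuwada and Kuwae
\cite{KK}. Coupling by reflection on manifolds goes back to Kendall \cite{Ke} and
Cranston \cite{Cr}. We recall that Kuwada has presented in lectures a
dimension-free version for $\RCD(K,\infty)$ spaces, based on a reverse
isoperimetric inequality, but we have no printed reference for it. The needle
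decomposition is that of Klartag \cite{Kl} and Cavalletti and Mondino
\cite{CM1,CM2}. In the smooth setting, short-time expansions of $W_1$ are studied
in \cite{Ve} and two-point maximum principles in \cite{AC}.

Section~\ref{sec:frame} contains the statements. The duality is proved in
Section~\ref{sec:dual}, and the couplings are constructed in
Section~\ref{sec:coupling}.

\section{Framework and main results}\label{sec:frame}

Let $(M,d)$ be a Polish geodesic space with more than one point. We write
$|\nabla f|$ for the local Lipschitz constant of $f$, $\Lip(f)$ for the global
one, and $C_b^{\Lip}(M)$ for the bounded Lipschitz functions. The infimum of
$\int c\,d\pi$ over all couplings $\pi$ of two probability measures $\mu,\nu$ is
denoted by $\cT_c(\mu,\nu)$, and $W_p=\cT_{d^p}^{1/p}$.

Let $(P_t)_{t>0}$ be any family of Markov kernels on $M$. Fix continuous functions
$a,b:(0,\infty)\to(0,\infty)$ and exponents $1<\beta\le p<\infty$ with conjugates
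$\beta_*,p_*$. For $s,t>0$ and $w\ge0$ put
\[
|(u,v)|_t:=\Big(a(t)^\beta|u|^\beta+\frac{|v|^\beta}{b(t)^\beta}\Big)^{1/\beta},
\qquad
D(s,t;w):=\inf_{\xi,\eta}\int_0^1|(w\eta'(r),\xi'(r))|_{\xi(r)}\,dr .
\]
Here $\xi$ is a $C^1$-curve in $(0,\infty)$ from $s$ to $t$, not necessarily
monotone, and $\eta$ is a nondecreasing $C^1$-curve from $0$ to $1$. We compare
three conditions.

\begin{description}
\item[(1)] (Wasserstein control) If $s,t>0$ and $W_p(\mu,\nu)<\infty$, then
\[W_p(P_s^*\mu,P_t^*\nu)\le D(s,t;W_p(\mu,\nu)).\]
\item[(2)] (Gradient estimate) For each $f\in C_b^{\Lip}(M)$, the function
$(t,x)\mapsto P_tf(x)$ is locally Lipschitz, and for every $x$ and a.e.\ $t>0$,
\begin{equation}\label{eq:BL}
\Big(\frac{|\nabla P_tf|(x)}{a(t)}\Big)^{\beta_*}
+\big(b(t)|\partial_tP_tf(x)|\big)^{\beta_*}
\le P_t(|\nabla f|^{p_*})(x)^{\beta_*/p_*}.
\end{equation}
\item[(3)] (Infinitesimal control) For every $t>0$ and $x\in M$,
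\[
\limsup_{(s,y)\to(t,x)}
\frac{W_p(P_t^*\delta_x,P_s^*\delta_y)}{|(d(x,y),s-t)|_t}\le1 .
\]
\end{description}

\begin{Thm}\label{th:dual}
The conditions {\normalfont\textbf{(1)}}, {\normalfont\textbf{(2)}} and
{\normalfont\textbf{(3)}} are equivalent for every family of Markov kernels.
\end{Thm}

For $K\in\R$ and $n>0$ let $J_n(t):=\int_0^t\sqrt{nK/(\e^{2Kr}-1)}\,dr$.

\begin{Cor}\label{cor:cos}
Let $\beta=2$, $a(t)=\e^{-Kt}$ and $b=1/J_n'$. If $K>0$, assume
$d<\pi\sqrt{n/K}$. Then {\normalfont\textbf{(2)}} holds if and only if
\begin{equation}\label{eq:cos}
\fs_{K/n}^2\Big(\frac{W_p(P_s^*\mu,P_t^*\nu)}2\Big)
\le \e^{-K(s+t)}\fs_{K/n}^2\Big(\frac{W_p(\mu,\nu)}2\Big)
+\fs_{K/n}^2\Big(\frac{J_n(t)-J_n(s)}2\Big)
\end{equation}
whenever $s,t>0$ and $W_p(\mu,\nu)<\infty$.
\end{Cor}

Next, let $(M,d,\fm)$ be an $\RCD(K,N)$ space, that is, an infinitesimally
Hilbertian $\mathsf{CD}(K,N)$ space, with $K\in\R$, $1<N<\infty$ and
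$\operatorname{supp}\fm=M$. Let $P_t=\e^{t\mathscr L}$ be its heat semigroup. Set
$\kappa:=K/(N-1)$, and take two speeds $\tau_1,\tau_2>0$ and a number $\sigma$ with
\begin{equation}\label{eq:sigma}
|\sqrt{\tau_1}-\sqrt{\tau_2}|\le\sigma\le\sqrt{\tau_1}+\sqrt{\tau_2}.
\end{equation}
The \emph{comparison process} $\rho$ is the diffusion generated by
\[
\sigma^2\frac{d^2}{dr^2}+\Psi(r)\frac d{dr},\qquad
\Psi(r):=(N-1)\,
\frac{(\tau_1+\tau_2)\fc_\kappa(r)-2\sqrt{\tau_1\tau_2}}{\fs_\kappa(r)} .
\]
The function $\Psi$ is the bound for the index form in \cite[Section~4.1]{Ku}. On
a space form, the two extreme values of $\sigma$ belong to the couplings by
parallel transport and by reflection.

To fix the boundary behaviour we use the variable $z(r):=\fs_\kappa(r/2)^2$. It
ranges over $I=[0,1/\kappa]$ if $K>0$, where $0\le r\le\pi/\sqrt\kappa$, and over
$I=[0,\infty)$ otherwise. In this variable the generator is
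\begin{gather*}
\cG=\sigma^2z(1-\kappa z)\frac{d^2}{dz^2}+(c_0-c_1z)\frac d{dz},\\
c_0=\frac{\sigma^2+(N-1)(\sqrt{\tau_1}-\sqrt{\tau_2})^2}2,\qquad
c_1=\kappa\sigma^2+K(\tau_1+\tau_2).
\end{gather*}
The drift does not point outwards at the ends of $I$. By the Yamada-Watanabe
theorem and the comparison theorem \cite{IW}, the associated stochastic
differential equation has a unique $I$-valued solution $Z$, which is monotone in
$Z_0$. By uniqueness its law depends continuously on $Z_0$ and on the parameters.
We define $\rho_t:=z^{-1}(Z_t)$.

\begin{Thm}\label{th:coupling}
Let $(M,d,\fm)$ be an $\RCD(K,N)$ space and assume \eqref{eq:sigma}. For any
$x,y\in M$ there is a continuous process $(X_t,Y_t,\rho_t)_{t\ge0}$ starting from
$(x,y,d(x,y))$ with the following properties.
\begin{enumerate}
\item[\rm(i)] With respect to the filtration of the triple, $X$ and $Y$ are Markov
processes with semigroups $P_{\tau_1t}$ and $P_{\tau_2t}$, and $\rho$ is the
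comparison process.
\item[\rm(ii)] Almost surely, $d(X_t,Y_t)\le\rho_t$ for all $t\ge0$.
\end{enumerate}
\end{Thm}

The first consequence answers Kuwada's question on $L^p$-estimates.

\begin{Cor}\label{cor:Lp}
On an $\RCD(K,N)$ space, let $2\le p<\infty$. Then \eqref{eq:cos} holds with
$n=N+p-2$, and \eqref{eq:BLp} holds at every point for all $t>0$ and
$f\in C_b^{\Lip}(M)$.
\end{Cor}

The second determines the optimal control when $K=0$ and $N$ is an integer.

\begin{Cor}\label{cor:flat}
On an $\RCD(0,N)$ space, let $0<s<t$, and let $R$ be the Bessel process of
dimension $N$ starting from $d(x,y)$. For every continuous nondecreasing $g\ge0$,
\[
\cT_{g(d)}(P_s^*\delta_x,P_t^*\delta_y)\le
\E\big[g(R_{2(\sqrt t-\sqrt s)^2})\big].
\]
If $M=\R^N$ and $g$ is also convex, equality holds for all $x,y,s,t$.
\end{Cor}

The third extends the main theorem of \cite{KS} to $\RCD(K,N)$ spaces. Take
$\tau_1=\tau_2=1$ and $\sigma=2$. Let $\zeta$ be the hitting time of $0$ by $\rho$
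and $\Phi_t(r):=\P[\zeta>t\mid\rho_0=r]$.

\begin{Cor}\label{cor:refl}
On an $\RCD(K,N)$ space, Brownian motions starting from $x$ and $y$ can be coupled
so that $d(X_t,Y_t)\le\rho_{t\wedge\zeta}$ for all $t$. In particular,
\[
\E[\Phi_t(d(X_s,Y_s))]\le\Phi_{t+s}(d(x,y)),\qquad
\sup_A|P_t(x,A)-P_t(y,A)|\le\Phi_t(d(x,y)).
\]
\end{Cor}

For integer $N$, the last inequality is an equality on the $N$-dimensional space
form of curvature $\kappa$; see \cite[Section~2]{KS}. We end this section with
remarks on the scope of these results.

\begin{Rem}
The control in \cite[Theorem~2.1]{Ku} arises from \textbf{(1)} by one particular
choice of $(\xi,\eta)$, and it implies \textbf{(3)}. It is therefore equivalent to
our conditions at positive times. To reach all $f\in C_b^{\Lip}(M)$,
\cite[Corollary~2.3]{Ku} assumes a strong Feller semigroup which is differentiable
in time. The price for dropping these assumptions is the null set of times in
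\textbf{(2)}. We do not discuss the variant \cite[Theorem~2.2]{Ku}, where the
gradient estimate is assumed only for a.e.\ $x$.
\end{Rem}

\begin{Rem}
Put $H(u):=\int_0^1\e^{-ur}dr$. Since $\fc_{K/n}(J_n(t))=\e^{-Kt}$, the last term
of \eqref{eq:cos} equals
\[
\frac n2\Big((s+t)H(K(s+t))-2\sqrt{st\,H(2Ks)H(2Kt)}\Big).
\]
The function $H$ is strictly log-convex. Hence, for $n=N$, this is strictly less
than the last term of \eqref{eq:EKS} if $K\neq0$ and $s\ne t$.
\end{Rem}

\begin{Rem}
Corollary~\ref{cor:flat} includes $W_p$ for $1\le p<2$, and it improves on the
constant $N+p-2$ even on manifolds. For $x=y$ and $p=4$, for instance, it bounds
$W_4^2/(\sqrt t-\sqrt s)^2$ by $2\sqrt{N(N+2)}$ instead of $2(N+2)$. With
$\tau_1=\tau_2=1$ and $\sigma=0$, Theorem~\ref{th:coupling} gives
\[\fs_\kappa(d(X_t,Y_t)/2)\le\e^{-Kt}\fs_\kappa(d(x,y)/2),\]
a dimensional refinement of \cite{Sa,St}. For $K\neq0$ we do not claim that our
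bounds for $W_p$ are attained. The non-gradient drifts allowed in
\cite[Theorem~2.6]{Ku} lie outside the $\RCD$ framework, although
Corollary~\ref{cor:cos} applies to them.
\end{Rem}

\section{Proof of the duality}\label{sec:dual}

\subsection{Integrating the infinitesimal control}

Affine $\xi$ and $\eta$ show that \textbf{(1)} implies \textbf{(3)}. Conversely,
assume \textbf{(3)}. Fix $\xi,\eta$ and a minimal geodesic $\gamma:[0,1]\to M$ from
$x$ to $y$. At every $r$, the local Lipschitz constant of
$r\mapsto P^*_{\xi(r)}\delta_{\gamma(\eta(r))}$ with respect to $W_p$ is at most
$|(d(x,y)\eta',\xi')|_\xi$, which is continuous in $r$. Hence
\[
W_p(P_s^*\delta_x,P_t^*\delta_y)\le\int_0^1|(d(x,y)\eta',\xi')|_\xi\,dr .
\]
Let $\pi$ be an optimal coupling of $\mu$ and $\nu$. The $L^p(\pi)$-norm of the
left side dominates $W_p(P_s^*\mu,P_t^*\nu)$ by \cite[Theorem~4.8]{Vi}. By the
Minkowski inequality in $L^p(\pi)$ and then in $L^{p/\beta}(\pi)$, the norm of the
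right side is at most $\int_0^1|(W_p(\mu,\nu)\eta',\xi')|_\xi\,dr$. This proves
\textbf{(1)}.

\subsection{From the control to the gradient estimate}

\begin{Prop}\label{prop:diff}
Condition {\normalfont\textbf{(3)}} implies {\normalfont\textbf{(2)}}. If moreover
$\partial_tP_tf$ exists and is jointly continuous, then \eqref{eq:BL} holds for
all $t$ and $x$.
\end{Prop}

\begin{proof}
Put $F(t,y):=P_tf(y)$. By \textbf{(1)} and $W_1\le W_p$, the function $F$ is
Lipschitz on $[t_0,t_1]\times M$, say with constant $C$, whenever $0<t_0<t_1$. Fix
$x$, consider $t\in(t_0,t_1)$, and put $\Xi(t):=P_t(|\nabla f|^{p_*})(x)^{1/p_*}$.

As in \cite{Ku}, let $G_\ep(u):=\sup_{0<d(u,v)<\ep}|f(u)-f(v)|/d(u,v)$ and
$W:=W_p(P_t^*\delta_x,P_s^*\delta_y)$. Splitting an optimal coupling into
$\{d<\ep\}$ and its complement gives
\[
|F(s,y)-F(t,x)|\le P_t(G_\ep^{p_*})(x)^{1/p_*}W+2\|f\|_\infty\ep^{-p}W^p .
\]
Write $d_y:=d(x,y)$ and take $s=t+\alpha d_y$ with $\alpha\in\mathbb Q$. Letting
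$y\to x$ and then $\ep\downarrow0$, we get
\begin{equation}\label{eq:slope}
\limsup_{y\to x}\frac{F(t+\alpha d_y,y)-F(t,x)}{d_y}\le|(1,\alpha)|_t\,\Xi(t).
\end{equation}
Set $\Delta(t,y):=(F(t,y)-F(t,x))/d_y$ and
$\Lambda_\alpha(t):=\limsup_{y\to x}\Delta(t+\alpha d_y,y)$. Where
$\partial_tF(t,x)$ exists, the left side of \eqref{eq:slope} equals
$\Lambda_\alpha(t)+\alpha\partial_tF(t,x)$.

We claim that $\Lambda_\alpha\ge\Lambda_0$ a.e. For rational $\lambda<\lambda'$ and
an integer $j\ge1$, let $E$ be the set of $t$ such that $\Lambda_0(t)>\lambda'$,
while $\Delta(t+\alpha d_y,y)\le\lambda$ whenever $0<d_y<1/j$. These countably many
sets cover $\{\Lambda_\alpha<\Lambda_0\}$. If $t\in E$, there are $y$ arbitrarily
close to $x$ with $\Delta(t,y)>\lambda'$. Since $\Delta(\cdot,y)$ is
$(2C/d_y)$-Lipschitz, the interval with centre $t-\alpha d_y$ and radius
$(\lambda'-\lambda)d_y/(2C)$ misses $E$. Thus no point of $E$ is a density point
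of $E$, and $E$ is null. The claim follows. If $\partial_tF$ is jointly
continuous, the mean value theorem gives $\Lambda_\alpha=\Lambda_0$ everywhere.

Applying this to $f$ and $-f$, we obtain, for a.e.\ $t$ (respectively every $t$)
and all $\alpha\in\mathbb Q$,
\[
|\nabla P_tf|(x)+\alpha\,\partial_tP_tf(x)\le|(1,\alpha)|_t\,\Xi(t).
\]
The duality of the $\ell^\beta$- and $\ell^{\beta_*}$-norms on $\R^2$ turns this
into \eqref{eq:BL}.
\end{proof}

\subsection{From the gradient estimate to the control}

Following \cite{Ku0,Ku}, we use the Hopf-Lax semigroup
\[Q_vf(x):=\inf_y\Big[f(y)+\frac{d(x,y)^p}{p\,v^{p-1}}\Big],\qquad Q_0f:=f .\]
For $f\in C_b^{\Lip}(M)$ one has $\Lip(Q_vf)\le\Lip(f)$, the map
$v\mapsto Q_vf$ is Lipschitz in the supremum norm, and
$\partial_v^+Q_vf=-|\nabla Q_vf|^{p_*}/p_*$ everywhere for $v>0$; see
\cite[Section~3.1]{Ku}.

\begin{proof}[Proof of Theorem~\ref{th:dual}]
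It remains to deduce \textbf{(3)} from \textbf{(2)}. Let $\gamma$ be a minimal
geodesic from $x$ to $y$, and $f\in C_b^{\Lip}(M)$. For fixed $v$, the function
$P_uQ_vf(\gamma(r))$ is locally Lipschitz in $(u,r)$, and \eqref{eq:BL} bounds its
partial derivatives a.e., uniformly in $v$. Hence it is locally Lipschitz in
$(u,r,v)$. Put
\[
G(u,r):=P_uQ_rf(\gamma(r)),\qquad
\Xi:=P_u(|\nabla Q_rf|^{p_*})(\gamma(r))^{1/p_*}.
\]
The derivative of a Lipschitz function along the diagonal is a.e.\ at most the sum
of its upper left partial derivative in one variable and its upper right partial
derivative in the other \cite[Lemma~4.3.4]{AGS}. So, for each $u$ and a.e.\ $r$,
\[
\partial_rG\le d(x,y)|\nabla P_uQ_rf|(\gamma(r))-\Xi^{p_*}/p_* .
\]
For each $r$ and a.e.\ $u$, \eqref{eq:BL} holds for $Q_rf$ at $(u,\gamma(r))$. All
these quantities are Borel in $(u,r)$. By the Fubini theorem and the inequalities
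of H\"older and Young, for a.e.\ $(u,r)$,
\[
(s-t)\partial_uG+\partial_rG\le|(d(x,y),s-t)|_u\,\Xi-\frac{\Xi^{p_*}}{p_*}
\le\frac1p|(d(x,y),s-t)|_u^p .
\]
Integrate along almost every small translate in $u$ of the segment from $(t,0)$ to
$(s,1)$, and use continuity. This gives
\[
P_sQ_1f(y)-P_tf(x)\le\frac1p\max_{s\wedge t\le u\le s\vee t}|(d(x,y),s-t)|_u^p .
\]
By the Kantorovich duality, the supremum of the left side over $f$ is
$W_p(P_t^*\delta_x,P_s^*\delta_y)^p/p$. Thus \textbf{(3)} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cos}]
In the coordinates $l=J_n(\xi)$ and $v=w\eta$, the integral defining $D$ is the
length for the metric $dl^2+\fc_{K/n}(l)^2dv^2$. This is the model plane of
curvature $K/n$ in Fermi coordinates along the geodesic $\{l=0\}$.

The minimal geodesic from $(J_n(s),0)$ to $(J_n(t),w)$ stays in the convex set
$\{l>0\}$. If $K>0$ it avoids the pole, because $w<\pi\sqrt{n/K}$. The coordinate
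$v$ is monotone along it, since $\fc_{K/n}(l)^2v'$ is constant. So this geodesic is
admissible, and $D=D(s,t;w)$ is its length. The law of cosines reads
\[
\fs_{K/n}^2\Big(\frac D2\Big)
=\fc_{K/n}(J_n(s))\,\fc_{K/n}(J_n(t))\,\fs_{K/n}^2\Big(\frac w2\Big)
+\fs_{K/n}^2\Big(\frac{J_n(t)-J_n(s)}2\Big).
\]
Hence \eqref{eq:cos} is the same as \textbf{(1)}.
\end{proof}

\section{A coupling method on RCD spaces}\label{sec:coupling}

From now on $(M,d,\fm)$ is an $\RCD(K,N)$ space. It is proper, and its diameter is
at most $\pi/\sqrt\kappa$ if $K>0$. \emph{Up to and including
Proposition~\ref{prop:cost}, we assume that this bound is strict when $K>0$, and
that $\sigma>0$.} The constant $C$ may change from line to line.

\subsection{Reminder of heat kernels and needle decompositions}

Besides \eqref{eq:EKS}, which holds for $s,t\ge0$ by \cite{EKS}, we use the
following known facts.

\medskip\noindent\textbf{(F1)} \cite{JLZ}
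The heat kernel $\hk_t(x,y)$ is jointly continuous, and Lipschitz in $y$. With
$V=\fm(B(x,\sqrt t))$ and $t$ in a bounded interval,
\[
C^{-1}\e^{-d(x,\cdot)^2/3t}\le V\hk_t(x,\cdot)\le C\e^{-d(x,\cdot)^2/5t},\qquad
\sqrt t\,V|\nabla\hk_t(x,\cdot)|\le C\e^{-d(x,\cdot)^2/5t}\ \text{ a.e.}
\]
Together with the Bishop-Gromov inequality this gives, uniformly in $x$,
\begin{equation}\label{eq:moment}
\int d(x,\cdot)^4\,\hk_t(x,\cdot)\,d\fm\le Ct^2,\qquad
\int\frac{|\nabla\hk_t(x,\cdot)|^2}{\hk_t(x,\cdot)}\,d\fm\le\frac Ct .
\end{equation}
In particular $P_t$ is a Feller semigroup. For Lipschitz $w$ and all $t>0$ and $x$,
\begin{equation}\label{eq:deriv}
\partial_tP_tw(x)=-\int\langle\nabla w,\nabla\hk_t(x,\cdot)\rangle\,d\fm .
\end{equation}
This is $L^2$-theory for compactly supported $w$, and follows in general by
truncation and the Gaussian bounds.

\medskip\noindent\textbf{(F2)}
Normalized pointed $\RCD(K,N)$ spaces form a compact class for the pointed measured
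Gromov-Hausdorff convergence \cite{GMS}. Along a convergent sequence the heat
kernels converge locally uniformly \cite[Theorem~3.3]{AHT}.

\medskip\noindent\textbf{(F3)}
On an $\RCD(0,N)$ space, $W_\infty(P_t^*\delta_u,P_t^*\delta_v)\le d(u,v)$
\cite{Sa}. If the space contains a line, it splits along that line as a metric
measure space $\R\times M'$ \cite{Gi}. Its heat kernel is then the product of the
heat kernels of the factors \cite{AGS2}.

\medskip\noindent\textbf{(F4)} \cite{CM1}, \cite[Section~3]{CM2}
For a $1$-Lipschitz function $w$ there is a measurable family of disjoint sets
$M_q$, the needles, each mapped by $w$ isometrically onto an interval. Outside an
$\fm$-null set, any two distinct points with $|w(u)-w(v)|=d(u,v)$ lie on the same
needle. On the union of the needles, $\fm=\int\fm_q\,\mathfrak q(dq)$, where
$\fm_q=k_q(s)\,ds$ on $M_q$ in the coordinate $s=w$. In the interior of the
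interval, $k_q$ is positive and locally Lipschitz, and in the sense of
distributions
\begin{equation}\label{eq:CD1}
\big(k_q^{1/(N-1)}\big)''+\kappa\,k_q^{1/(N-1)}\le0 .
\end{equation}

For Lipschitz $f$, let $f'$ denote its derivative along the needles. Then
\begin{equation}\label{eq:along}
\langle\nabla w,\nabla f\rangle=f'\qquad\text{$\fm$-a.e.\ on the needles.}
\end{equation}
Indeed, $|\nabla w|=1$ and $|\nabla(w+\ep f)|\ge|1+\ep f'|$ there. Local Lipschitz
constants agree a.e.\ with minimal weak upper gradients \cite{Ch}, so we can expand
the square and let $\ep\to0$ through rationals of either sign.

\subsection{The drift of the distance}

Fix $x\ne y$ and put $r:=d(x,y)$. For small $h>0$ write
\[
\mu_h=P^*_{\tau_1h}\delta_x=f_1\fm,\qquad
\nu_h=P^*_{\tau_2h}\delta_y=f_2\fm,\qquad F(h):=W_1(\mu_h,\nu_h).
\]
Let $w_h$ be a $1$-Lipschitz function with $F(h)=\int w_h\,d(\mu_h-\nu_h)$, and
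take its needles. Let $\cQ$ send each point to the label of its needle, a point on
no needle being its own label. A $W_1$-optimal coupling is concentrated on
$\{w_h(u)-w_h(v)=d(u,v)\}$ and has absolutely continuous marginals. Hence
$\cQ(u)=\cQ(v)$ almost surely under it, and
\begin{equation}\label{eq:balance}
\cQ_\sharp\mu_h=\cQ_\sharp\nu_h=:\fn_h,\qquad
\int f_1\,d\fm_q=\int f_2\,d\fm_q\quad\text{for $\mathfrak q$-a.e.\ }q .
\end{equation}
For the same reason, if $A_1,A_2$ are disjoint open sets, then
\begin{equation}\label{eq:good}
\fn_h\big(\text{needles meeting both $A_1$ and $A_2$}\big)
\ge1-\mu_h(A_1^c)-\nu_h(A_2^c).
\end{equation}

Take $0<\delta<r/10$, with $r+2\delta<\pi/\sqrt\kappa$ if $K>0$. Put
$B_1:=B(x,\delta)$ and $B_2:=B(y,\delta)$, and call a needle \emph{good} if it meets
both balls. By \eqref{eq:moment}, $w_h(x)-w_h(y)=r+O(\sqrt h)$. Thus
$\inf_{B_1}w_h>\sup_{B_2}w_h$ for small $h$.

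On a good needle, let $s_1>s_2$ be the coordinates of interior points in $B_1$ and
$B_2$ at which $k_q$ is differentiable. Put $l=s_1-s_2$, so that $|l-r|<2\delta$,
and $\lambda=(k_q(s_2)/k_q(s_1))^{1/(N-1)}$. Sturm comparison for \eqref{eq:CD1},
started at $s_1$ and at $s_2$, gives
\[
(\log k_q)'(s_1)\le(N-1)\frac{\fc_\kappa(l)-\lambda}{\fs_\kappa(l)},\qquad
-(\log k_q)'(s_2)\le(N-1)\frac{\fc_\kappa(l)-\lambda^{-1}}{\fs_\kappa(l)} .
\]
Let $\Psi^*:=\max_{|l-r|\le2\delta}\Psi(l)$. Since
$\tau_1\lambda+\tau_2/\lambda\ge2\sqrt{\tau_1\tau_2}$, the essential suprema of
$\tau_1(\log k_q)'$ on $M_q\cap B_1$ and of $-\tau_2(\log k_q)'$ on $M_q\cap B_2$
have sum at most $\Psi^*$. Each is also bounded above independently of $q$ and $h$.
Increasing them if necessary, we find numbers $a_1,a_2$, depending on $q$, with
\begin{equation}\label{eq:ai}
\begin{gathered}
\tau_1(\log k_q)'\le a_1\ \text{ on }M_q\cap B_1,\qquad
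-\tau_2(\log k_q)'\le a_2\ \text{ on }M_q\cap B_2,\\
a_1+a_2=\Psi^*,\qquad|a_1|,|a_2|\le C,
\end{gathered}
\end{equation}
where $C$ is independent of $q$ and $h$.

\begin{Lem}\label{lem:drift}
$F(h)\le r+\Psi(r)h+o(h)$ as $h\downarrow0$.
\end{Lem}

\begin{proof}
By \eqref{eq:moment} and \eqref{eq:deriv},
$|F(h)-F(h')|\le C|\sqrt h-\sqrt{h'}|$. So $F$ is absolutely continuous, with
$F(0)=r$. The function $h'\mapsto\int w_h\,d(\mu_{h'}-\nu_{h'})$ touches $F$ from
below at $h$. Hence, wherever $F$ is differentiable,
\[
F'(h)=\int\langle\nabla w_h,\,\tau_2\nabla f_2-\tau_1\nabla f_1\rangle\,d\fm .
\]
Let $\chi_i:M\to[0,1]$ be Lipschitz, compactly supported in $B_i$, and equal to $1$
near its centre. By \eqref{eq:moment} and the Schwarz inequality,
$\int_A|\nabla f_i|\,d\fm=O(\sqrt h)$ whenever $\int_Af_i\,d\fm=O(h^2)$. This
applies to $A=\{\chi_i\ne1\}$ and, by \eqref{eq:good}, to the complement of the
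good needles. With \eqref{eq:along} we obtain
\[
F'(h)=\int_{\rm good}\int\big(\tau_2(\chi_2f_2)'-\tau_1(\chi_1f_1)'\big)
k_q\,ds\,\mathfrak q(dq)+O(\sqrt h).
\]
On a good needle, $\chi_1f_1$ vanishes near the lower end and $\chi_2f_2$ vanishes
near the upper end. Integration by parts therefore produces only nonpositive
boundary terms. By \eqref{eq:ai} and \eqref{eq:balance}, the inner integral is at
most
\[
\sum_{i=1}^2a_i\int\chi_if_i\,d\fm_q
\le\Psi^*\int f_1\,d\fm_q+C\sum_{i=1}^2\int(1-\chi_i)f_i\,d\fm_q .
\]
Integrating in $q$ gives $F'(h)\le\Psi^*+O(\sqrt h)$. Now integrate in $h$, and note
that $\Psi^*\to\Psi(r)$ as $\delta\downarrow0$.
\end{proof}

\subsection{The variance of the distance}

We keep this notation, with one fixed $\delta$. Let $o$ be a midpoint of $x$ and
$y$, normalize $w_h(o)=0$, and put
\[
S_h:=\frac{w_h-r/2}{\sqrt h},\qquad T_h:=\frac{w_h+r/2}{\sqrt h}.
\]
Let $\mathcal N_i$ be the centred Gaussian law on $\R$ with variance $2\tau_i$. In
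the next two lemmas we assume
\begin{equation}\label{eq:flat}
F(h)=r+o(\sqrt h).
\end{equation}

\begin{Lem}\label{lem:blow}
Under \eqref{eq:flat}, the following hold as $h\downarrow0$.
\begin{enumerate}
\item[\rm(i)] $S_h(x)\to0$, and $(S_h)_\sharp\mu_h\to\mathcal N_1$ weakly.
\item[\rm(ii)] Let $E_h:=f_1\exp(S_h^2/4\tau_1)$ and $R>0$. Then
$E_h(u)/E_h(v)\to1$, uniformly over all $u,v\in B(x,R\sqrt h)$ lying on a common
needle.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $d_o:=d(o,\cdot)$ and $L_h:=(d_o-r/2)/\sqrt h$. Apply \eqref{eq:EKS} with
$K\wedge0$ in place of $K$, $s=0$, $\mu=\delta_o$ and $\nu=\delta_u$. Since $d_o$ is
bounded away from $0$ on $B_1\cup B_2$, we get
\begin{equation}\label{eq:super}
P_td_o(u)\le d_o(u)+Ct\qquad(u\in B_1\cup B_2,\ t\le1).
\end{equation}
We have $S_h\le L_h$ and $-T_h\le L_h$. Hence
\[
\int S_h\,d\mu_h\le\int L_h\,d\mu_h\le C\sqrt h,\qquad
-\int T_h\,d\nu_h\le\int L_h\,d\nu_h\le C\sqrt h .
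\]
The two leftmost terms add up to $(F(h)-r)/\sqrt h=o(1)$. So all four integrals
tend to $0$. By \eqref{eq:moment}, $S_h(x)$ is then bounded.

It suffices to prove (i) and (ii) along a subsequence of any given sequence
$h\downarrow0$. By (F2) we may assume that the rescaled spaces
$(M,d/\sqrt h,\fm/\fm(B(x,\sqrt h)),x)$ converge to an $\RCD(0,N)$ space
$(\hat M,\hat d,\hat\fm,\hat x)$, with heat semigroup $\hat P_t$. We may also assume
that $S_h$ and $L_h$, which are $1$-Lipschitz for $d/\sqrt h$, converge locally
uniformly to functions $S\le L$. By (F2) and \eqref{eq:moment}, their integrals
against heat kernels converge too. Thus \eqref{eq:super} and the preceding
paragraph yield
\[
\hat P_{\tau_1}L\le L,\qquad
\hat P_{\tau_1}S(\hat x)=\hat P_{\tau_1}L(\hat x)=L(\hat x)=0 .
\]
The heat kernel is positive, so $S=L$. In particular $S_h(x)\to0$.

A geodesic from $x$ to $o$ subconverges to a ray $\gamma$ from $\hat x$ with
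$L(\gamma(s))=-s$. We extend it to a line. Put
$L^+(u):=\max_{\hat d(u,v)\le1}L(v)-1$, a continuous function with $L^+\le L$. The
$W_\infty$-contraction in (F3) gives
\[
\hat P_{\tau_1}L^+(\gamma(1))\ge\hat P_{\tau_1}L(\hat x)-1=L(\gamma(1))
\ge\hat P_{\tau_1}L(\gamma(1)).
\]
Therefore $L^+=L$ everywhere. Starting from $u_0=\hat x$, we can now choose $u_j$
with $\hat d(u_{j-1},u_j)\le1$ and $L(u_j)=j$. Joining these points by geodesics
extends $\gamma$ to a line on which $L$ is an arclength parameter.

By (F3), $\hat M=\R\times M'$, where $\hat x=(0,x')$ and $L(t,x')=t$ for all $t$.
Letting $t\to\pm\infty$ in
\[|L(s,u')-t|\le\sqrt{(s-t)^2+d_{M'}(u',x')^2}\]
shows that $S=L$ is the coordinate of $\R$. The product formula for the heat kernel
now gives (i). It also shows that $\fm(B(x,\sqrt h))E_h$ converges locally uniformly
to a positive continuous function of the $M'$-component alone. Finally, any limit
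$(u,v)$ of pairs on a common needle satisfies $|S(u)-S(v)|=\hat d(u,v)$, so $u$ and
$v$ have the same $M'$-component. This proves (ii).
\end{proof}

Let $\alpha_q$ be the conditional law of $S_h$ under $\mu_h$ given $\cQ=q$. Let
$\tilde\alpha_q$ be that of $T_h$ under $\nu_h$. Both depend on $h$.

\begin{Lem}\label{lem:gauss}
Under \eqref{eq:flat},
\[
\lim_{h\downarrow0}\int\big(W_1(\alpha_q,\mathcal N_1)
+W_1(\tilde\alpha_q,\mathcal N_2)\big)\,\fn_h(dq)=0 .
\]
\end{Lem}

\begin{proof}
We treat $\alpha_q$. The other term follows by exchanging $(x,\tau_1)$ with
$(y,\tau_2)$ and $w_h$ with $-w_h$.

Fix $c\in\R$ and $R>|c|$, and put $J:=[-R-1,R+1]$. By \eqref{eq:good}, the needles
meeting both $B(x,R\sqrt h)$ and $B_2$ have $\fn_h$-measure at least
$1-CR^{-2}-o(1)$. Consider such a needle, with $h$ small. As $|S_h(x)|\le1$, its
points with $S_h\in J$ lie in $B(x,(3R+2)\sqrt h)\subset B_1$. It reaches $B_2$,
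where $S_h<-R-1$. So the values in $J$ which $S_h$ takes on it form an initial
segment of $J$.

On that segment the density $\psi=d\alpha_q/d\mathcal N_1$ is a constant multiple
of $E_hk_q$, and on the rest of $J$ it vanishes. By Lemma~\ref{lem:blow}~(ii) and
the upper bound for $(\log k_q)'$ in \eqref{eq:ai},
\[
\psi(s)\le(1+\ep_h)\psi(s')\qquad\text{for a.e.\ }s'<s\text{ in }J,
\]
where $\ep_h\to0$ does not depend on $q$. Put $A_q(c):=\alpha_q((c,\infty))$ and
$A(c):=\mathcal N_1((c,\infty))$. Integrating against
$\mathcal N_1\otimes\mathcal N_1$ over $s'\le c<s$ in $J$ gives
\[
A_q-A=A_q(1-A)-(1-A_q)A\le\ep_h+\alpha_q(J^c)+\mathcal N_1(J^c).
\]
Since $\int\alpha_q(J^c)\,\fn_h(dq)\le CR^{-2}$, letting $h\downarrow0$ and then
$R\to\infty$ shows that $\int(A_q-A)_+\,d\fn_h\to0$. On the other hand,
$\int(A_q-A)\,d\fn_h\to0$ by Lemma~\ref{lem:blow}~(i). Hence
$\int|A_q(c)-A(c)|\,d\fn_h\to0$ for every $c$. By \eqref{eq:moment} this integral
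is at most $C/(1+c^2)$. As $W_1(\alpha_q,\mathcal N_1)=\int_\R|A_q-A|\,dc$,
dominated convergence finishes the proof.
\end{proof}

We can now prove the infinitesimal form of Theorem~\ref{th:coupling}. Here
\eqref{eq:flat} is not assumed.

\begin{Prop}\label{prop:inf}
Let $\phi:[0,\infty)\to\R$ be bounded, continuous, nondecreasing, and of class
$C^2$ near $r=d(x,y)>0$. Then
\[
\liminf_{h\downarrow0}\frac{\cT_{\phi(d)}(\mu_h,\nu_h)-\phi(r)}h
\le\sigma^2\phi''(r)+\Psi(r)\phi'(r).
\]
\end{Prop}

\begin{proof}
For each $\ep>0$ there is $C_\ep$ such that, for all $v\in\R$,
\begin{equation}\label{eq:taylor}
\phi(|r+v|)\le\phi(r)+\phi'(r)v+\big(\tfrac12\phi''(r)+\ep\big)v^2+C_\ep v^4 .
\end{equation}
Under any coupling of $\mu_h$ and $\nu_h$, the variable $v=d-r$ satisfies
$\E[v^4]=O(h^2)$ by \eqref{eq:moment}. If $\phi'(r)=0$, then $\phi''(r)=0$ by
monotonicity, and any coupling gives the assertion. If $\phi'(r)>0$ and
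\eqref{eq:flat} fails, then Lemma~\ref{lem:drift} forces $F(h)\le r-c\sqrt h$ along
a sequence, for some $c>0$. A $W_1$-optimal coupling then shows that the lower
limit is $-\infty$.

So assume \eqref{eq:flat}. Let $G_1,G_2$ be jointly Gaussian standard variables
with correlation $(\tau_1+\tau_2-\sigma^2)/(2\sqrt{\tau_1\tau_2})$, which lies in
$[-1,1]$ by \eqref{eq:sigma}. Let $q$ have law $\fn_h$ and be independent of them.
Let $S$ and $T$ be the images of $G_1$ and $G_2$ under the nondecreasing maps
carrying the standard Gaussian law to $\alpha_q$ and to $\tilde\alpha_q$.

Monotone couplings on $\R$ are $W_1$-optimal. Hence $S-\sqrt{2\tau_1}G_1$ and
$T-\sqrt{2\tau_2}G_2$ tend to $0$ in $L^1$ by Lemma~\ref{lem:gauss}. They are
bounded in $L^4$ by \eqref{eq:moment}, so they tend to $0$ in $L^2$. Thus
\[
\sqrt h\,\E[S-T]=F(h)-r,\qquad \E[(S-T)^2]\to2\sigma^2,\qquad \E[(S-T)^4]\le C .
\]
By \eqref{eq:balance}, $(q,S)$ has the law of $(\cQ,S_h)$ under $\mu_h$, and $(q,T)$
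has the law of $(\cQ,T_h)$ under $\nu_h$. By gluing, there are $X$ with law $\mu_h$
and $Y$ with law $\nu_h$ such that $\cQ(X)=\cQ(Y)=q$, $S_h(X)=S$ and $T_h(Y)=T$.
Since $X$ and $Y$ have the same label,
\[
d(X,Y)=|w_h(X)-w_h(Y)|=|r+\sqrt h\,(S-T)| .
\]
Insert $v=\sqrt h(S-T)$ in \eqref{eq:taylor}, take expectations and use
Lemma~\ref{lem:drift}. Letting $h\downarrow0$ and then $\ep\downarrow0$ proves the
assertion.
\end{proof}

\subsection{From infinitesimal to pathwise couplings}

Let $\mathcal C$ be the set of continuous nondecreasing functions $I\to[0,1]$. For
$\lambda>0$ and $g\in\mathcal C$ put
\[
\mathcal R_\lambda g(z):=\int_0^\infty\lambda\e^{-\lambda t}\,\E_z[g(Z_t)]\,dt .
\]
Then $\mathcal R_\lambda g\in\mathcal C$.

\begin{Lem}\label{lem:res}
The function $\varphi=\mathcal R_\lambda g$ is $C^2$ in the interior of $I$, where
$\cG\varphi=\lambda(\varphi-g)$. It is differentiable at $0$, with
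$c_0\varphi'(0)=\lambda(\varphi-g)(0)$.
\end{Lem}

\begin{proof}
By \cite[Chapter~8, Theorem~2.1]{EK}, $Z$ is a Feller process and $C_c^\infty(I)$
is a core for its generator. Since $g-\sup g\in C_0(I)$, there are
$\varphi_j\in C_c^\infty(I)$ with $\varphi_j\to\varphi-\sup g$ and
$\cG\varphi_j\to\lambda(\varphi-g)$ uniformly.

Put $A(z)=\sigma^2z(1-\kappa z)$. Let $\omega>0$ solve
$(A\omega)'=(c_0-c_1z)\omega$, normalized by $\omega(z)\sim z^{c_0/\sigma^2-1}$ as
$z\downarrow0$; note that $c_0>0$. Then
$A\omega\varphi_j'=\int_0^z\omega\,\cG\varphi_j$. In the limit,
$A\omega\varphi'=\int_0^z\lambda(\varphi-g)\,\omega$. Both assertions follow from
this formula.
\end{proof}

\begin{Prop}\label{prop:cost}
For $x,y\in M$, $t>0$ and $g\in\mathcal C$,
\[
\cT_{g(z(d))}(P^*_{\tau_1t}\delta_x,P^*_{\tau_2t}\delta_y)\le\E_{z(d(x,y))}[g(Z_t)].
\]
\end{Prop}

\begin{proof}
Let $u,v\in C_b(M)$ satisfy $u(x)-v(y)\le g(z(d(x,y)))$ for all $x,y$. Put
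\[
U:=\int_0^\infty\lambda\e^{-\lambda t}P_{\tau_1t}u\,dt,\qquad
V:=\int_0^\infty\lambda\e^{-\lambda t}P_{\tau_2t}v\,dt,
\]
and let $\varphi:=\mathcal R_\lambda g$ and $\phi:=\varphi\circ z$. If $K>0$, extend
$\phi$ by a constant beyond $\pi/\sqrt\kappa$. We claim that
\begin{equation}\label{eq:max}
U(x)-V(y)-\phi(d(x,y))\le0\qquad\text{for all }x,y .
\end{equation}

Let $c:=\|u\|_\infty\vee\|v\|_\infty$. Approximating $u$ from below and $v$ from
above, we may assume that $u+c$ and $c-v$ have compact support. Then $U+c$ and
$c-V$ vanish at infinity, and $|U|,|V|\le c$. So, if \eqref{eq:max} fails, its left
side attains a positive maximum at some $(x,y)$. Put $r=d(x,y)$ and define
$\mu_h,\nu_h$ as before. Integrating against their couplings gives
\[
(P_{\tau_1h}U-U)(x)-(P_{\tau_2h}V-V)(y)\le\cT_{\phi(d)}(\mu_h,\nu_h)-\phi(r).
\]
Divide by $h$ and let $h\downarrow0$. The left side tends to
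$\lambda(U-u)(x)-\lambda(V-v)(y)$.

The lower limit of the right side is at most $\lambda(\varphi-g)(z(r))$. For $r>0$
this follows from Proposition~\ref{prop:inf} and Lemma~\ref{lem:res}. For $r=0$,
\eqref{eq:EKS} gives
\[W_2(\mu_h,\nu_h)^2\le2N(\sqrt{\tau_1}-\sqrt{\tau_2})^2h+o(h)\le4c_0h+o(h).\]
Also $\phi(l)\le\phi(0)+(\varphi'(0)/4+\ep)l^2+C_\ep l^4$ for all $l$. A
$W_2$-optimal coupling and \eqref{eq:moment} therefore bound the lower limit by
$c_0\varphi'(0)=\lambda(\varphi-g)(0)$.

In both cases $U(x)-V(y)-\phi(r)\le u(x)-v(y)-g(z(r))\le0$. This contradiction
proves \eqref{eq:max}.

Thus $(U,V,\varphi)$ satisfies the hypothesis made on $(u,v,g)$. Iterate $j$ times
with $\lambda=j/t$. A sum of $j$ independent exponential times of mean $t/j$ tends
to $t$ in probability as $j\to\infty$. Hence
\[
P_{\tau_1t}u(x)-P_{\tau_2t}v(y)\le\E_{z(d(x,y))}[g(Z_t)],
\]
and the Kantorovich duality completes the proof.
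\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coupling}]
Fix $x,y$ and $t$. The couplings $\pi$ of $P^*_{\tau_1t}\delta_x$ and
$P^*_{\tau_2t}\delta_y$ form a compact convex set, and $\mathcal C$ is convex. The
expression $\int g(z(d))\,d\pi-\E_{z(d(x,y))}[g(Z_t)]$ is affine in each of $\pi$ and
$g$, and continuous in $\pi$. By the minimax theorem and
Proposition~\ref{prop:cost}, a single $\pi$ makes it nonpositive for all
$g\in\mathcal C$. Under this $\pi$, the distance is stochastically dominated by
$\rho_t$.

This conclusion is stable under weak limits of $\pi$ and of the law of $\rho_t$. We
may therefore remove the two temporary assumptions, by replacing $K>0$ with
$K'\uparrow K$ and $\sigma=0$ with $\sigma'\downarrow0$.

The passage to paths follows the scheme of \cite{St}. Let $\mathcal E$ be the closed
set of triples $(x,y,r)$ with $r$ in the state space of $\rho$ and $d(x,y)\le r$.
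For such a triple, consider the probability measures on $\mathcal E$ whose marginals
are $P^*_{\tau_1t}\delta_x$, $P^*_{\tau_2t}\delta_y$ and the law of $\rho_t$ started
from $r$. They exist by the stochastic domination, the monotonicity of $\rho$ in
its starting point, and gluing. They form a compact set, which depends on
$(x,y,r)$ with closed graph. A Borel selection \cite[Theorem~6.9.6]{Bo} gives a
Markov kernel $\Pi_t$ on $\mathcal E$ with these marginals.

Run the Markov chain with kernel $\Pi_{2^{-j}}$ on the time grid of mesh $2^{-j}$,
starting from $(x,y,d(x,y))$. Each component has the required transition law
relative to the joint filtration. In particular the finite-dimensional
distributions are tight. A diagonal subsequence yields an $\mathcal E$-valued process
indexed by the dyadic rationals. The three Markov properties pass to the limit,
since they can be tested with bounded continuous functions and the three semigroups
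preserve $C_b$.

Each component has the law of a continuous process restricted to dyadic times; for
$X$ and $Y$ this follows from \eqref{eq:moment} and Kolmogorov's criterion. So the
triple extends continuously to $[0,\infty)$. The extension stays in $\mathcal E$ and
satisfies (i).
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
Take $\sigma=|\sqrt{\tau_1}-\sqrt{\tau_2}|$, and put $n=N+p-2$, $k=p/2$ and
$\theta=K(\tau_1+\tau_2)+k\kappa\sigma^2$. Then
\[
\cG z^k=k\big(\tfrac n2\sigma^2z^{k-1}-\theta z^k\big).
\]
Apply the It\^o formula to $(Z+\ep)^k$ and let $\ep\downarrow0$; all moments of $Z$
are finite since its coefficients grow at most linearly. As in the proof of
\cite[Theorem~4.11]{Ku}, the inequalities of H\"older and Gronwall give
\begin{equation}\label{eq:step}
\|Z_1\|_{L^k}\le\e^{-\theta}Z_0+\frac n2\,\sigma^2\,\frac{1-\e^{-\theta}}\theta .
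\end{equation}

We verify \textbf{(3)}. Fix $t>0$ and an integer $m$. Put $h=t/m$,
$\Sigma=\sum_{j=0}^{m-1}\e^{2Kjh}$ and $\lambda_j=\e^{2Kjh}/\Sigma$. For $s$ near
$t$, couple $P_t^*\delta_x$ and $P_s^*\delta_y$ in $m$ steps, labelled
$j=m-1,\dots,0$. In step $j$ use the kernel $\Pi_1$ for the speeds $\tau_1=h$ and
$\tau_2=h+\lambda_j(s-t)$, with $r$ equal to the current distance. The resulting
coupling $\pi$ does not depend on $p$.

As $s\to t$, in step $j$ we have $\theta\to2Kh$ and
$\sigma^2=(1+o(1))\lambda_j^2(s-t)^2/(4h)$. Moreover
$\sum_j\e^{-2Kjh}\lambda_j^2=1/\Sigma$. Iterating \eqref{eq:step} with the Minkowski
inequality, we find, as $(s,y)\to(t,x)$,
\begin{equation}\label{eq:chain}
\|4z(d)\|_{L^k(\pi)}\le(1+o(1))\Big(\e^{-2Kt}d(x,y)^2
+\frac n{2h\Sigma}\,\frac{1-\e^{-2Kh}}{2Kh}\,(s-t)^2\Big).
\end{equation}
We have $d^2\le4z(d)+Cz(d)^2$ on $M\times M$. By \eqref{eq:chain} with $2p$ in place
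of $p$, the $L^k(\pi)$-norm of $z(d)^2$ is $O(d(x,y)^4+(s-t)^4)$. So the right side
of \eqref{eq:chain} also bounds $W_p(P_t^*\delta_x,P_s^*\delta_y)^2$. As
$m\to\infty$, the coefficient of $(s-t)^2$ tends to $nK/(\e^{2Kt}-1)=J_n'(t)^2$.

This proves \textbf{(3)} with $\beta=2$, $a(t)=\e^{-Kt}$ and $b=1/J_n'$.
Theorem~\ref{th:dual} and Corollary~\ref{cor:cos} give \eqref{eq:cos}; the diameter
condition holds because $n>N-1$. Finally, $\partial_sP_sf$ exists everywhere and is
bounded, locally uniformly in $s$, by \eqref{eq:deriv}. Hence
$\mathscr LP_tf=\partial_tP_tf=P_{t-s}(\partial_sP_sf)$ for $t>s$, and this is
jointly continuous by (F1). Proposition~\ref{prop:diff} now gives \eqref{eq:BLp}
everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Use Theorem~\ref{th:coupling} at time $1$ with $\tau_1=s$, $\tau_2=t$ and
$\sigma=\sqrt t-\sqrt s$. Then $\rho^2=4Z$ is a squared Bessel process of dimension
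$N$ run at speed $2\sigma^2$, which gives the inequality.

On $\R^N$, let $X=x+\sqrt{2s}\,G$ and $Y=y+\sqrt{2t}\,G$ with $G$ standard Gaussian.
Then $|X-Y|$ has the law of $R_{2\sigma^2}$. Moreover $Y-o=\sqrt{t/s}\,(X-o)$ for a
fixed $o\in\R^N$. Hence $|X-Y|=|Y-o|-|X-o|$, and the two radii are monotonically
coupled. Any other coupling satisfies $|X'-Y'|\ge\big||Y'-o|-|X'-o|\big|$, and
monotone couplings on $\R$ minimize convex costs. Thus $(X,Y)$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:refl}]
In Theorem~\ref{th:coupling}, $\zeta$ is a stopping time of the joint filtration,
and $X_\zeta=Y_\zeta$ on $\{\zeta<\infty\}$. Both $X$ and $Y$ are Feller processes
for this filtration, hence strong Markov. So we may replace $Y$ by $X$ after
$\zeta$ without changing its law. Then $d(X_t,Y_t)\le\rho_{t\wedge\zeta}$. The
function $\Phi_t$ is nondecreasing and $\Phi_t(0)=0$, so
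\[
\E[\Phi_t(d(X_s,Y_s))]\le\E[\Phi_t(\rho_s);\,\zeta>s]=\Phi_{t+s}(d(x,y)).
\]
The last assertion follows from $\P[X_t\ne Y_t]\le\P[\zeta>t]$.
\end{proof}

\end{document}
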